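\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Tt}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\kl}{\operatorname{kl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
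\numberwithin{equation}{section}

\begin{document}\allowdisplaybreaks
\title[L\'evy processes and flat tori]{Transition densities of symmetric L\'evy processes are Gaussians on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the geometry behind the off-diagonal decay of the transition density $p_t(x)=p_t(0)e^{-\delta_t^2(x)}$ of a symmetric L\'evy process in $\R^n$. For every $\eps>0$ there are a Hilbert space $\Hh$, a closed subgroup $\Lambda\subset\Hh$ and a linear map $J:\R^n\to\Hh$ such that
\[
 \big|\delta_t^2(x)-\dist^2(Jx,\Lambda)\big|\leq \eps\,\delta_t^2(x)+C_\eps D_t,
 \qquad D_t=-t\,\partial_t\ln p_t(0).
\]
The constant $C_\eps$ depends on $\eps$ alone, and we assume only that the densities are bounded. For all symmetric stable processes and subordinate Brownian motions, $\delta_t$ is exactly the distance in a flat torus $\Hh/\Lambda$. The large deviation limits of $\delta_t^2$ are precisely the squared distances of flat tori. This answers two questions of Jacob, Knopova, Landwehr and Schilling, on infinite-dimensional Gaussians and on rate functions.
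\end{abstract}

\maketitle

\section{Introduction}

Two examples show what we are after. Add to a one-dimensional Brownian motion jumps of size $\pm1$ which arrive at total rate one. If $\pi_t$ is the law of the jump part, the transition density is
\[
 p_t(x)=\frac1{\sqrt{2\pi t}}\sum_{k\in\Z}\pi_t(k)\,e^{-(x-k)^2/2t}.
\]
As $t\to0$, each weight $\pi_t(k)$ behaves like a power of $t$. Therefore
\[
 p_t(x)=p_t(0)\exp\Big(-\frac{\dist^2(x,\Z)+o(1)}{2t}\Big).
\]
The process lives on the line, but its density decays like a Gaussian on the circle $\R/\Z$. For the Cauchy process we have
\[
 p_t(x)=p_t(0)\exp\big(-\ln(1+x^2/t^2)\big),
\]
and no circle is in sight. Nevertheless, $\ln(1+x^2/t^2)$ is again a squared distance in a torus, once infinitely many dimensions are allowed (Example~\ref{ex-concave}). The aim of this paper is to show that all symmetric L\'evy processes behave in this way.

Let $(X_t)_{t\geq0}$ be a symmetric L\'evy process in $\R^n$ with characteristic exponent $\psi$ and L\'evy measure $\nu$. Our standing assumption is that $e^{-t\psi}\in L^1(\R^n)$ for all $t>0$; equivalently, all $X_t$, $t>0$, have bounded densities $p_t$. These are continuous, strictly positive and maximal at the origin. We put
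\[
 \delta_t^2(x):=\ln\frac{p_t(0)}{p_t(x)},\qquad
 D_t:=-t\,\partial_t\ln p_t(0)=\frac{\int t\psi\, e^{-t\psi}\,d\xi}{\int e^{-t\psi}\,d\xi}\in(0,\infty).
\]
The number $D_t$ measures the dimension seen by the process at time $t$. It equals $n/\alpha$ for every $\alpha$-stable process.

Jacob, Knopova, Landwehr and Schilling \cite{JKLS} proposed to describe $p_t$ by two geometries. The first is $d_t=\sqrt{t\psi}$ on the Fourier space. Its balls govern $p_t(0)$, and it embeds into a Hilbert space by Schoenberg's theorem. The second is $\delta_t$ on the state space. Besides conjecturing that $\delta_t$ is a metric, they raised two finer questions about its nature \cite[Sections 1 and 5]{JKLS}. Since $e^{-t\psi}$ is a Gaussian in a Hilbert space, can $p_t$ be represented as an image of an infinite-dimensional Gaussian? And, following a suggestion of R.~Cont, is $\delta_t^2$ related to a large deviation rate function in the way it is for diffusions? These two questions are our subject.

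\begin{definition}
A \emph{flat torus} is the quotient $\Hh/\Lambda$ of a real Hilbert space by a closed subgroup, with the quotient metric. We do not require $\Lambda$ to be discrete or cocompact. A function $T$ on an abelian group $G$ is of \emph{class $\Tt$} if there is a homomorphism $J$ from $G$ into a flat torus such that
\begin{equation}\label{eq-T}
 T(x)=\inf\big\{|h|^2\,:\,h\in J(x)\big\},\quad x\in G.
\end{equation}
\end{definition}

Thus $e^{-T}$ is the image of the Gaussian $e^{-|h|^2}$ in the sense of the contraction principle: one maximizes over the fibre above $x$. The Riemannian and sub-Riemannian distances of a diffusion arise in the same way from the Cameron--Martin norm. Our main result is the following.

\begin{theorem}\label{thm-main}
For every $\eps\in(0,1)$ there is a constant $C_\eps$, depending only on $\eps$, with the following property. For every $n$, every symmetric L\'evy process in $\R^n$ with bounded densities and every $t>0$, there are a separable Hilbert space $\Hh$, a closed subgroup $\Lambda\subset\Hh$ and a linear map $J:\R^n\to\Hh$ such that
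\[
 \big|\delta_t^2(x)-\dist^2(Jx,\Lambda)\big|\leq\eps\,\delta_t^2(x)+C_\eps D_t
 \quad\text{for all } x\in\R^n.
\]
\end{theorem}

The L\'evy measure may be atomic, singular or anisotropic, and no scaling or moment condition is needed. Under the volume doubling condition of \cite{JKLS}, $D_t$ is bounded. We then obtain two-sided Gaussian bounds whose exponents differ by a factor arbitrarily close to one (Corollary~\ref{cor-doubling}).

For a large class of processes the error terms disappear. We say that the process is of \emph{type G}, cf.\ \cite{BNPA}, if
\begin{equation}\label{eq-typeG}
 \psi(\xi)=\tfrac12\,\xi\cdot\Sigma\xi+\int\big(1-e^{-\xi\cdot A\xi/2}\big)\,\Pi(dA),
\end{equation}
where $\Sigma$ is positive semidefinite and $\Pi$ is a measure on the positive semidefinite matrices with $\int(1\wedge\tr A)\,\Pi(dA)<\infty$. This class contains all subordinate Brownian motions (take $A=sI$) and all symmetric stable processes, whatever their spectral measure (take $A=s\,\theta\theta^\top$). It is closed under independent sums and linear maps.

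\begin{theorem}\label{thm-exact}
If the process is of type G, then $\delta_t^2$ is of class $\Tt$ for every $t>0$. That is, for a continuous homomorphism $J$ of $\R^n$ into a flat torus,
\[
 p_t(x)=p_t(0)\sup_{h\in J(x)}e^{-|h|^2}\quad\text{for all } x\in\R^n.
\]
\end{theorem}

The exponent $t\psi$ is always of class $\Tt$ (Example~\ref{ex-concave}). So $e^{-t\psi}$ and its Fourier transform are Gaussians of the same kind, as \cite{JKLS} hoped. The third result answers the question on rate functions. It also shows that no smaller class of geometries would do.

\begin{theorem}\label{thm-ldp}
A continuous function $I:\R^k\to[0,\infty)$ is of class $\Tt$ if, and only if, there are symmetric L\'evy processes in spaces $\R^{n_j}$ with bounded densities $p^{(j)}_t$, times $t_j>0$, linear maps $L_j:\R^k\to\R^{n_j}$ and speeds $\beta_j\to\infty$ such that
\[
 \frac{D^{(j)}_{t_j}}{\beta_j}\to0\qquad\text{and}\qquad
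 \frac1{\beta_j}\ln\frac{p^{(j)}_{t_j}(0)}{p^{(j)}_{t_j}(L_jx)}\to I(x)\quad\text{for all }x\in\R^k.
\]
\end{theorem}

This is the state-space counterpart of Schoenberg's theorem, with flat tori in place of Hilbert spaces. The quotient is essential: Theorem~\ref{thm-main} becomes false if one asks for a Hilbertian metric, even with an arbitrary universal distortion (Corollary~\ref{cor-hilbert}). Two limitations should be stated. The torus is built from optimal controls of the process, not from a closed formula in $\nu$. Moreover, outside type G we do not know whether the error terms in Theorem~\ref{thm-main} can be removed.

Section~\ref{aux} collects auxiliary results. In Section~\ref{tori} we characterize the class $\Tt$ by quadratic majorants. Section~\ref{sums} is the core of the paper. There we steer one random walk to each of the points $x_1,\dots,x_k$ and combine them into a single walk which reaches $x_1+\dots+x_k$. The difficulty is that the superposition jumps far too often. We discard the surplus of small jumps, and we make the surplus of large jumps cancel by a coupling. The three theorems are proved in Sections~\ref{off}, \ref{mix} and \ref{ldp}.

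The closest earlier work is that of Regev and Stephens-Davidowitz \cite{RS} and of Price \cite{P}. The former proved a four-point inequality for sums of Gaussians over lattice cosets. The latter showed that heat kernels on finite abelian groups are limits of such sums. In that representation the sum cannot in general be replaced by its largest term. We construct a different torus, in which the nearest point accounts for the density. The four-point inequality is an important tool for us, but neither it nor the triangle inequality implies membership in $\Tt$ (Example~\ref{ex-notT}). Explicit estimates of $p_t$ are known under structural assumptions on $\nu$ or $\psi$, see for instance \cite{BGR,GS}, and \cite{KS} links $p_t$ to the Cram\'er transform when exponential moments exist. We also borrow the entropic control formula for jump processes \cite{BDM} and the use of positive association for Gaussian mixtures, cf.\ \cite{ENT}. Quotients of Hilbert spaces are described by comparison inequalities in \cite{LPZ}, in the same spirit as Lemma~\ref{lem-T}.

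\begin{notation}
We write $\Delta u(x)$ nowhere for a Laplacian; all operators are written out. For $m\in\Z^k$ and group elements $x_1,\dots,x_k$ we put $m\cdot x=\sum_im_ix_i$. The unit vectors of $\Z^k$ are $e_i$, and $u_\pm=\max(\pm u,0)$. The function $\ell(r)=r\ln r-r+1\geq0$, $r\geq0$, satisfies
\begin{equation}\label{eq-young}
 rb\leq \ell(r)+e^b-1,\quad b\in\R,\qquad\text{with equality for } r=e^b.
\end{equation}
\end{notation}

\section{Auxiliary results}\label{aux}

\subsection*{Random walks on finite groups}
Let $G$ be a finite abelian group of odd order. Let $\nu:G\to[0,\infty)$ be even, with $\nu(0)=0$ and with support generating $G$, and put $|\nu|=\sum_y\nu(y)$. Denote by $p_s$ the law at time $s$ of the walk which starts at $0$ and jumps by $y$ at rate $\nu(y)$, and write $p=p_1$. If $e^{i\xi\cdot x}$, $\xi\in\widehat G$, are the characters, then
\[
 p_s(x)=|G|^{-1}\sum_\xi e^{i\xi\cdot x-s\psi(\xi)},\qquad \psi(\xi)=\sum_y\nu(y)(1-\cos\xi\cdot y).
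\]
Hence $0<p\leq p(0)$, and $s\mapsto\ln p_s(0)$ is convex. We put $F=\ln(p(0)/p)$ and
\begin{equation}\label{eq-D}
 D:=-\partial_s\ln p_s(0)\big|_{s=1}=\sum_y\nu(y)\big(1-e^{-F(y)}\big)\geq\ln\frac{p_1(0)}{p_2(0)}.
\end{equation}

Inequality \eqref{eq-four} below is due to \cite{RS,P}. For completeness we derive it by Ginibre's duplication of variables \cite{Gi}.

\begin{lemma}\label{lem-four}
For all $x,y\in G$,
\begin{equation}\label{eq-four}
 F(x+y)+F(x-y)\leq2F(x)+2F(y).
\end{equation}
Consequently, for every integer $N\geq1$ and every symmetric random element $\zeta$,
\begin{gather}
 F(x+y)\leq\big(1+\tfrac1N\big)F(x)+(1+N)F(y),\qquad F(Ny)\leq N^2F(y),\label{eq-N}\\
 \Ee F(x+\zeta)\leq F(x)+\Ee F(\zeta).\label{eq-sym}
\end{gather}
\end{lemma}

\begin{proof}
Since the order is odd, $(a,b)\mapsto(a-b,a+b)$ is a bijection of $\widehat G\times\widehat G$. Thus
\[
 p(x+y)p(x-y)=\frac{e^{-2|\nu|}}{|G|^{2}}\sum_{a,b}e^{2ia\cdot x}e^{-2ib\cdot y}
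 \exp\Big(2\sum_z\nu(z)\cos(a\cdot z)\cos(b\cdot z)\Big).
\]
The last factor is a positive semidefinite kernel in $(a,b)$, so the left-hand side is one in $(x,y)$. The Cauchy--Schwarz inequality gives $p(x+y)^2p(x-y)^2\leq p(2x)p(2y)p(0)^2$. Replacing $(x,y)$ by $(\frac{x+y}2,\frac{x-y}2)$ we get \eqref{eq-four}, and \eqref{eq-sym} follows at once.

By \eqref{eq-four}, $c(j)=F(x+jy)-j^2F(y)$ is concave on $\Z$. Hence
\[
 (N+1)c(0)\geq Nc(1)+c(-N)\geq Nc(1)-N^2F(y),
\]
which is the first part of \eqref{eq-N}. For $x=0$ we have $c(0)=c(1)=0$, and so $c(N)\leq0$.
\end{proof}

\subsection*{Controlled walks}
Let $\nu=\nu_1+\nu_2$ with even $\nu_1,\nu_2\geq0$. We use the jumps of $\nu_1$ first and those of $\nu_2$ afterwards: put $\nu_{(s)}=\nu_1$ for $0\leq s<1$ and $\nu_{(s)}=\nu_2$ for $1\leq s\leq2$. A \emph{controlled walk} is a $G$-valued jump process $(Y_s)_{0\leq s\leq2}$ with $Y_0=0$ which jumps by $y$ with intensity $r_s(y)\nu_{(s)}(y)$. Here the \emph{control} $r\geq0$ is bounded and predictable for some filtration, which may be larger than that of $Y$. The walk $Y^0$ with $r\equiv1$ has law $p$ at time $2$. For a random function $v_s(y)$ we write
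\[
 \langle v\rangle_i=\Ee\int_{i-1}^i\sum_yv_s(y)\,\nu_i(y)\,ds,\quad i=1,2,\qquad
 \langle v\rangle=\langle v\rangle_1+\langle v\rangle_2 .
\]
The next lemma is the finite-state case of the formula in \cite{BDM}.

\begin{lemma}\label{lem-control}
Let $f:G\to\R$ satisfy $\sum_zp(z)e^{f(z)}=1$. Every controlled walk satisfies $\Ee f(Y_2)\leq\langle\ell(r)\rangle$. There is a Markovian control for which equality holds and $Y_2$ has law $pe^f$.
\end{lemma}

\begin{proof}
Put $\Phi_s(z)=\ln\Ee\exp f(z+Y^0_2-Y^0_s)$ and $\nabla_y\Phi_s(z)=\Phi_s(z+y)-\Phi_s(z)$. Then $\Phi_0(0)=0$, $\Phi_2=f$ and $\partial_s\Phi_s+\sum_y\nu_{(s)}(y)(e^{\nabla_y\Phi_s}-1)=0$. With $b_s(y)=\nabla_y\Phi_s(Y_{s-})$, Dynkin's formula and \eqref{eq-young} give
\[
 \Ee f(Y_2)=\langle rb-e^b+1\rangle\leq\langle\ell(r)\rangle .
\]
Equality holds for $r=e^b$. This control defines the Doob transform of $Y^0$ by $e^{\Phi}$, whose terminal law is $pe^f$.
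\end{proof}

\subsection*{Approximation}
We return to a L\'evy process in $\R^n$.

\begin{lemma}\label{lem-approx}
Let $t>0$ and $x_1,\dots,x_k\in\R^n$. There are walks on finite groups $G_j$ as above, with associated $F_j$ and $D_j$, and points $x_1^j,\dots,x_k^j\in G_j$ such that $D_j\to D_t$ and $F_j(m\cdot x^j)\to\delta_t^2(m\cdot x)$ for all $m\in\Z^k$. In particular, $\delta_t^2$ satisfies \eqref{eq-four} and \eqref{eq-N}.
\end{lemma}

\begin{proof}
We may take $t=1$. Fix $\eta>0$, and let $j$ be odd. The finite measure $\sqrt j\;\Pp(X_{1/\sqrt j}\in\cdot)$ is a L\'evy measure with exponent $\sqrt j\,(1-e^{-\psi/\sqrt j})$. Round its jumps coordinatewise towards zero onto the grid $j^{-1}\Z^n$. This changes the exponent by at most $|\xi|\sqrt{n/j}$. Add nearest-neighbour jumps with exponent $2\eta j^2\sum_l(1-\cos(\xi_l/j))$. The resulting exponents $\psi_j$ converge locally uniformly to $\psi+\eta|\xi|^2$, and $\psi_j\geq4\eta|\xi|^2/\pi^2$ on $[-\pi j,\pi j]^n$.

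Project the walk to $G_j=j^{-1}\Z^n/j\Z^n$. Its law $p^{j}$ at time $1$ satisfies
\[
 j^np^{j}(y)=j^{-n}\sum_{\xi}e^{i\xi\cdot y-\psi_j(\xi)},\qquad \xi\in\tfrac{2\pi}j\Z^n\cap(-\pi j,\pi j)^n .
\]
These Riemann sums converge, locally uniformly in $y$, to the density with exponent $\psi+\eta|\xi|^2$. As $\eta\to0$, this density converges uniformly to $p_1$. Since $ue^{-u}\leq e^{-u/2}$, the same two limits take $D_j=\sum\psi_je^{-\psi_j}/\sum e^{-\psi_j}$ to $D_1$. Choose a diagonal sequence, and let $x_i^j$ be a grid point nearest to $x_i$.

Finally, \eqref{eq-four} gives $p_1(2x)p_1(0)^3\geq p_1(x)^4$ in the limit. As $p_1$ is positive near $0$, it is positive everywhere, and we may take logarithms.
\end{proof}

\section{Flat tori and quadratic majorants}\label{tori}

Let $G$ be any abelian group and $F,W:G\to[0,\infty)$. We write $F\prec W$ if for all $x_1,\dots,x_k\in G$ there is a positive semidefinite quadratic form $Q$ on $\R^k$ such that
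\begin{equation}\label{eq-prec}
 Q(e_i)\leq W(x_i)\quad(1\leq i\leq k),\qquad F(m\cdot x)\leq Q(m)\quad(m\in\Z^k).
\end{equation}
So $F\prec F$ says that $e^{-F}$ can be touched from below by a Gaussian at any finite number of prescribed points. Forms with bounded diagonal lie in a compact set. Hence \eqref{eq-prec} passes to pointwise limits, including those of Lemma~\ref{lem-approx}.

\begin{lemma}\label{lem-T}
We have $F\prec W$ if, and only if, $F\leq T\leq W$ for some $T$ of class $\Tt$. In particular, $F$ is of class $\Tt$ if, and only if, $F\prec F$.
\end{lemma}

\begin{proof}
Given $T$ as in \eqref{eq-T}, choose $h_i\in J(x_i)$ with $|h_i|^2$ close to $T(x_i)$. Put $Q(m)=|\sum m_ih_i|^2$ and pass to the limit.

Conversely, let $F\prec W$. The symmetric kernels on $G\times G$ bounded in modulus by $\sqrt{W(x)W(y)}$ form a compact set in the product topology. For each finite subset of $G$, positive semidefiniteness and \eqref{eq-prec} on this subset define a non-empty closed set of kernels. These sets have the finite intersection property. A kernel in their intersection is the Gram kernel of a map $h:G\to\Hh$ with
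\[
 |h(x)|^2\leq W(x),\qquad F\Big(\sum m_ix_i\Big)\leq\Big|\sum m_ih(x_i)\Big|^2 .
\]
Let $\Lambda$ be the closure of $\{\sum m_ih(x_i):\sum m_ix_i=0\}$. Then $J(x)=h(x)+\Lambda$ is a homomorphism. The corresponding $T(x)$ is the infimum of $|\sum m_ih(x_i)|^2$ over all representations $x=\sum m_ix_i$, and so it lies between $F(x)$ and $W(x)$.
\end{proof}

\begin{example}\label{ex-concave}
For real $u_i$, integers $m_i$ and $c>0$ we have
\begin{equation}\label{eq-min}
 \Big(\sum_im_iu_i\Big)^2\wedge c\leq\Big(\sum_{i:\,u_i^2\leq c}m_iu_i\Big)^2+c\sum_{i:\,u_i^2>c}m_i^2 .
\end{equation}
Indeed, either the last sum is at least $1$, or the two squares agree. The right-hand side is a quadratic form with diagonal $u_i^2\wedge c$. Thus $u\mapsto u^2\wedge c$ is of class $\Tt$. If $\varphi\in C^1[0,\infty)$ is concave with $\varphi(0)=0$ and $\varphi'(\infty)=0$, then
\begin{equation}\label{eq-concave}
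 \varphi(u^2)=\int(u^2\wedge c)\,\gamma(dc),\qquad\text{where } \gamma((v,\infty))=\varphi'(v).
\end{equation}
Integrating \eqref{eq-min}, we see that $\varphi(u^2)$ is of class $\Tt$. This covers the Cauchy exponent $\ln(1+x^2/t^2)$.

For $|u|\leq\pi$ we may also write $1-\cos u=\varphi(u^2)$, with such a $\varphi$ which is constant on $[\pi^2,\infty)$. Apply \eqref{eq-min} to the representatives $u_i\in(-\pi,\pi]$ of $y\cdot\xi_i$, and integrate with respect to $\gamma(dc)\,\nu(dy)$. By the L\'evy--Khintchine formula, every symmetric L\'evy exponent $\psi$ is of class $\Tt$.
\end{example}

\begin{remark}\label{rem-ineq}
Let $F\prec W$. Suppose that $w_l\geq0$, $m^{l}\in\Z^k$ and $\sum_lw_l\,m^l(m^l)^\top\leq\operatorname{diag}(\lambda_1,\dots,\lambda_k)$ as matrices. Taking the trace against $Q$ we get
\begin{equation}\label{eq-ineq}
 \sum_lw_lF(m^l\cdot x)\leq\sum_i\lambda_iW(x_i).
\end{equation}
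For $W=F$, the choice $m^l=e_1\pm e_2$ gives \eqref{eq-four}. The vectors $e_i-e_j$, $i<j$, together with $e_1+\dots+e_k$ give
\begin{equation}\label{eq-sturm}
 F(x_1+\dots+x_k)+\sum_{i<j}F(x_i-x_j)\leq k\sum_iF(x_i).
\end{equation}
This refines the uniform-weight case of Sturm's inequality for spaces of non-negative curvature \cite{St}.
\end{remark}

\begin{example}\label{ex-notT}
On $\Z^6$ put $F(0)=0$, $F(\pm e_i)=4$, $F(\pm(e_i+e_j))=6$ for $i\neq j$, and $F=10$ elsewhere. Then $\sqrt F$ is subadditive. Moreover, \eqref{eq-four} holds. This is immediate if $x$ or $y$ is zero, or if both are signed unit vectors; otherwise the right-hand side is at least $20$. But \eqref{eq-sturm} fails for $x_i=e_i$, since $160>144$. So $F$ is not of class $\Tt$.
\end{example}

The last lemma of this section turns homomorphisms into linear maps.

\begin{lemma}\label{lem-linear}
Let $T$ be of class $\Tt$ on $\R^n$, let $\kappa>0$, and put $T_\kappa(x)=\inf_y\big(T(y)+\kappa|x-y|^2\big)$. Then $T_\kappa(x)=\dist^2(Lx,\Lambda')$ for a linear map $L$ into a separable Hilbert space and a countable subgroup $\Lambda'$ of that space.
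\end{lemma}

\begin{proof}
In $\R^n\oplus\Hh$, take $Lx=(\sqrt\kappa\,x,0)$ and the subgroup $\{(\sqrt\kappa\,y,h):y\in\R^n,\ h\in J(y)\}$. The squared distance from $Lx$ to this subgroup is $T_\kappa(x)$. A suitable countable subgroup $\Lambda'$ gives the same distance for all rational $x$, and hence for all $x$ by continuity. Now pass to the closed span of $L\R^n$ and $\Lambda'$.
\end{proof}

\section{Understanding the cost of a sum of displacements}\label{sums}

In this section $G$, $\nu$, $p$, $F$ and $D$ belong to a walk on a finite group, as in Section~\ref{aux}.

\begin{proposition}\label{prop-key}
For every integer $N\geq1$ there are an odd map $g$ from $G$ into a Hilbert space and an even function $w\geq0$ on $G$ such that
\begin{equation}\label{eq-key1}
 w(x)+|g(x)|^2\leq\Big(1+\frac{19}N\Big)F(x)+60Ne^ND
\end{equation}
and, for all $k\geq1$ and $x_1,\dots,x_k\in G$,
\begin{equation}\label{eq-key2}
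 F(x_1+\dots+x_k)\leq\sum_{j=1}^kw(x_j)+\Big|\sum_{j=1}^kg(x_j)\Big|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta=N^{-2}$, $\nu_1=\nu\one_{\{F\leq\eta\}}$ and $\nu_2=\nu\one_{\{F>\eta\}}$. From \eqref{eq-D} and $1-e^{-u}\geq\frac12(u\wedge1)$ we get
\begin{equation}\label{eq-split}
 \sum_y\nu_1(y)F(y)\leq2D,\qquad |\nu_2|\leq2N^2D .
\end{equation}

\emph{Step 1: one walker for each point.} The function $q=p^2/p_2(0)$ is a symmetric probability on $G$. By Lemma~\ref{lem-control} with $f=\ln(q(\cdot-x)/p)$, there is a controlled Markov chain with control $r^x$ which ends at $x+\zeta$, where $\zeta$ has law $q$. We call it the \emph{walker for $x$}. Its cost is
\[
 K(x):=\langle\ell(r^x)\rangle=\ln\frac{p(0)}{p_2(0)}+\Ee F(x+\zeta)-2\,\Ee F(\zeta)\leq F(x)+D-\Ee F(\zeta),
\]
by \eqref{eq-D} and \eqref{eq-sym}. Since $K(0)\geq0$, we conclude that
\begin{equation}\label{eq-K}
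 \Ee F(\zeta)\leq D,\qquad K(x)\leq F(x)+D .
\end{equation}
Write $K_i(x)=\langle\ell(r^x)\rangle_i$, and let $M(x)=\langle r^x\rangle_2$ be the mean number of large jumps. Use \eqref{eq-young} with $b=F(y)/\eta\leq1$, so that $e^b-1\leq2b$, and then with $b=N$. Together with \eqref{eq-split} this gives
\begin{equation}\label{eq-M}
 \langle r^xF\rangle_1\leq\eta K(x)+4D,\qquad M(x)\leq\frac{K(x)}N+2Ne^ND .
\end{equation}
The walker for $-x$ has the law of the reflected walker for $x$. Hence $K_1,K_2,M$ are even, and $(r^{-x}_s(y))_y$ has the law of $(r^x_s(-y))_y$.

Now fix $x_1,\dots,x_k$ and write $r^j=r^{x_j}$. Toss fair coins to split $\{1,\dots,k\}$ into two teams $A$ and $B$. We will run walkers $X^j$ for the points $x_j$, together with a controlled walk $Y$ with control $\tilde r$.

\medskip
\emph{Step 2: the small jumps.} For $0\leq s<1$ the walkers move independently of each other and of the coins. Suppressing $s$, put
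\[
 R(y)=\sum_jr^j(y),\qquad U(y)=R(y)-R(-y),\qquad \tilde r(y)=\sqrt{1+\tfrac14U(y)^2}+\tfrac12U(y).
\]
Since $\tilde r(y)-\tilde r(-y)=U(y)$, the function $a=R-\tilde r$ is even in $y$. Since $0\leq\tilde r\leq1+U_+\leq1+R$, we have $|a|\leq1+R$.

If $a(y)>0$, the walk $Y$ copies a jump $y$ of a walker with probability $\tilde r(y)/R(y)$. If $a(y)\leq0$, it copies every such jump and makes additional jumps $y$ with intensity $|a(y)|\nu_1(y)$. Thus $Y$ has control $\tilde r$. The difference $Z'=Y-\sum_jX^j$ jumps by $y$ with the \emph{even} intensity $|a(y)|\nu_1(y)$. Dynkin's formula, \eqref{eq-four}, \eqref{eq-split} and \eqref{eq-M} give
\begin{equation}\label{eq-Z1}
 \Ee F(Z'_1)\leq\langle|a|F\rangle_1\leq\sum_j\big(\eta K(x_j)+6D\big).
\end{equation}

To estimate the cost of $Y$, let $\phi(u)=\min\{\ell(\alpha)+\ell(\beta):\alpha,\beta\geq0,\ \alpha-\beta=u\}$. The minimum is attained when $\alpha\beta=1$. As $\tilde r(y)\tilde r(-y)=1$, we get
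\[
 \langle\ell(\tilde r)\rangle_1=\tfrac12\langle\phi(U)\rangle_1 .
\]
For $u^x(y)=r^x(y)-r^x(-y)$, the definition of $\phi$ gives $\frac12\langle\phi(u^x)\rangle_1\leq K_1(x)$. We have $\phi(0)=0$ and $\phi'(u)=\operatorname{arsinh}(u/2)$, so $\phi'(u)/u$ decreases to $0$ on $(0,\infty)$. By \eqref{eq-concave}, $\phi(u)=\int(u^2\wedge c)\,\gamma(dc)$ for some measure $\gamma$. Define
\[
 g_1(x)(s,y,c)=\Ee\big[u^x_s(y)\,;\,u_s^x(y)^2\leq c\big],
\]
as an element of $L^2\big(\frac12\,ds\otimes\nu_1\otimes\gamma\big)$ with $s\in[0,1]$. The map $g_1$ is odd, and $|g_1(x)|^2\leq K_1(x)$. Since $U=\sum_ju^{x_j}$ is a sum of independent variables, \eqref{eq-min} yields, for each $(s,y,c)$,
\[
 \Ee(U^2\wedge c)\leq\Big(\sum_jg_1(x_j)\Big)^2+\sum_j\Big(\Ee\big((u^{x_j})^2\wedge c\big)-g_1(x_j)^2\Big).
\]
Integrating, we obtain
\begin{equation}\label{eq-cost1}
 \langle\ell(\tilde r)\rangle_1\leq\Big|\sum_jg_1(x_j)\Big|^2+\sum_j\big(K_1(x_j)-|g_1(x_j)|^2\big).
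\end{equation}

\medskip
\emph{Step 3: the large jumps.} For $1\leq s\leq2$ we couple the two teams. Put
\[
 R_A(y)=\sum_{j\in A}r^j(y),\qquad R_B(y)=\sum_{j\in B}r^j(y),\qquad\rho(y)=R_A(y)-R_B(-y).
\]
With intensity $(R_A(y)\wedge R_B(-y))\,\nu_2(y)$, one walker in $A$ jumps by $y$ and, at the same time, one walker in $B$ jumps by $-y$. With intensity $\rho(y)_+\nu_2(y)$, one walker in $A$ jumps alone by $y$. With intensity $\rho(-y)_-\nu_2(y)$, one walker in $B$ jumps alone by $y$. In each case the walker is chosen within its team with probability proportional to its own rate for that jump.

Every walker has its prescribed intensities, and two members of the same team never jump together. Therefore, given the coins, the walkers in $A$ are independent on $[0,2]$ and have their prescribed laws. The same is true for $B$. We will use nothing about the joint law of the two teams.

The walk $Y$ now copies the increments of $\sum_jX^j$. The paired jumps cancel, so its control is
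\[
 \tilde r(y)=\rho(y)_++\rho(-y)_- .
\]
For $\theta\geq1$, put $r^{j,\theta}=r^j\one_{\{r^j\leq\theta\}}$, and define $\rho^\theta$ like $\rho$ with $r^{j,\theta}$ in place of $r^j$. Then
\[
 \tilde r(y)\leq\sum_jr^j(y)\one_{\{r^j(y)>\theta\}}+|\rho^\theta(y)|+|\rho^\theta(-y)| .
\]
Using $(u-\theta)_+\leq u^2/4\theta$ we get
\[
 (\tilde r(y)-\theta)_+\leq\sum_jr^j(y)\one_{\{r^j(y)>\theta\}}+\frac{\rho^\theta(y)^2+\rho^\theta(-y)^2}{2\theta}.
\]
For all $r\geq0$,
\[
 \ell(r)\leq1+\int_1^\infty(r-\theta)_+\frac{d\theta}\theta,\qquad
 \int_1^\infty r\one_{\{r>\theta\}}\frac{d\theta}\theta\leq\ell(r)+r .
\]
Consequently,
\begin{equation}\label{eq-cost2a}
 \langle\ell(\tilde r)\rangle_2\leq|\nu_2|+\sum_j\big(K_2(x_j)+M(x_j)\big)+\int_1^\infty\big\langle(\rho^\theta)^2\big\rangle_2\,\frac{d\theta}{\theta^2}.
\end{equation}

Fix $(s,y,\theta)$. Put $b_j^\pm=\Ee\, r^{j,\theta}(\pm y)$ and $v_j^\pm=\Ee\big[r^{j,\theta}(\pm y)^2\big]$. Let $\sigma_j=1$ for $j\in A$ and $\sigma_j=-1$ for $j\in B$. Then
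\begin{gather*}
 \Ee\big[\rho^\theta(y)\mid\sigma\big]=\tfrac12\sum_j(b_j^+-b_j^-)+\tfrac12\sum_j\sigma_j(b_j^++b_j^-),\\
 \operatorname{Var}\big(\rho^\theta(y)\mid\sigma\big)\leq2\sum_{j\in A}v_j^++2\sum_{j\in B}v_j^- ,
\end{gather*}
where the second line uses the independence within each team. Averaging over the coins,
\[
 \Ee\big[\rho^\theta(y)^2\big]\leq\Big(\tfrac12\sum_j(b_j^+-b_j^-)\Big)^2+\tfrac32\sum_j(v_j^++v_j^-).
\]
Define
\[
 g_2(x)(s,y,\theta)=\tfrac12\,\Ee\big[r^x_s(y)\,;\,r^x_s(y)\leq\theta\big]-\tfrac12\,\Ee\big[r^x_s(-y)\,;\,r^x_s(-y)\leq\theta\big],
\]
as an element of $L^2(ds\otimes\nu_2\otimes\theta^{-2}d\theta)$ with $s\in[1,2]$ and $\theta\geq1$. The map $g_2$ is odd. Since $\int_1^\infty r^2\one_{\{r\leq\theta\}}\theta^{-2}\,d\theta\leq r$, we have $|g_2(x)|^2\leq M(x)$, and \eqref{eq-cost2a} becomes
\begin{equation}\label{eq-cost2}
 \langle\ell(\tilde r)\rangle_2\leq\Big|\sum_jg_2(x_j)\Big|^2+\sum_j\big(K_2(x_j)+4M(x_j)+|\nu_2|\big).
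\end{equation}

\medskip
\emph{Step 4: the end point.} Let $x=\sum_jx_j$ and $X^j_2=x_j+\zeta_j$. Then $Y_2=x+Z$, where
\[
 Z=Z'_1+\sum_{j\in A}\zeta_j+\sum_{j\in B}\zeta_j .
\]
Given the coins, the $\zeta_j$ within one team are independent and symmetric. By \eqref{eq-N} with $N=1$, followed by \eqref{eq-sym}, \eqref{eq-K} and \eqref{eq-Z1},
\begin{equation}\label{eq-Z}
 \Ee F(Z)\leq2\,\Ee F(Z'_1)+4kD\leq\sum_j\big(2\eta K(x_j)+16D\big).
\end{equation}
The function $f(z)=F(z)-F(z-x)$ satisfies $\sum_z p(z)e^{f(z)}=\sum_zp(z-x)=1$. So Lemma~\ref{lem-control} gives $\Ee F(Y_2)\leq\Ee F(Z)+\langle\ell(\tilde r)\rangle$. Applying \eqref{eq-N} to $x=Y_2-Z$, we find
\[
 F(x)\leq\big(1+\tfrac1N\big)\langle\ell(\tilde r)\rangle+4N\,\Ee F(Z).
\]
By \eqref{eq-cost1}, \eqref{eq-cost2} and \eqref{eq-Z}, this proves \eqref{eq-key2} with $g=(1+\frac1N)^{1/2}(g_1,g_2)$ and
\[
 w=\big(1+\tfrac1N\big)\big(K-|g_1|^2+4M+|\nu_2|\big)+\tfrac8NK+64ND\geq0 .
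\]
Finally, by $|g_2|^2\leq M$, \eqref{eq-split} and \eqref{eq-M},
\begin{align*}
 w+|g|^2&\leq\big(1+\tfrac9N\big)K+10M+2|\nu_2|+64ND\\
 &\leq\big(1+\tfrac{19}N\big)K+\big(20Ne^N+4N^2+64N\big)D .
\end{align*}
Together with $K\leq F+D$, this gives \eqref{eq-key1}.
\end{proof}

\section{The off-diagonal behaviour of $p_t(x)$}\label{off}

\begin{theorem}\label{thm-prec}
For every symmetric L\'evy process with bounded densities, every $t>0$ and every integer $N\geq1$,
\[
 \delta_t^2\prec\big(1+\tfrac{19}N\big)\delta_t^2+60Ne^ND_t .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-approx} it is enough to treat a walk on a finite group. Let $m\in\Z^k\setminus\{0\}$. Apply \eqref{eq-key2} to the list which contains $|m_i|$ copies of $\operatorname{sgn}(m_i)x_i$ for each $i$. Since $w$ is even, $g$ is odd and $|m_i|\leq m_i^2$,
\[
 F(m\cdot x)\leq Q(m):=\sum_im_i^2w(x_i)+\Big|\sum_im_ig(x_i)\Big|^2 .
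\]
The diagonal of $Q$ is bounded by \eqref{eq-key1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $N=\lceil19/\eps\rceil$, $C_\eps=60Ne^N$ and $F=\delta_t^2$. By Theorem~\ref{thm-prec} and Lemma~\ref{lem-T}, there is $T$ of class $\Tt$ with
\[
 F\leq T\leq(1+\eps)F+C_\eps D_t .
\]
The function $F$ is continuous and vanishes at $0$, and it grows at most quadratically by \eqref{eq-N}. As $D_t>0$, we can choose $\kappa$ such that $(1+N)F(z)\leq D_t+\kappa|z|^2$ for all $z$. By \eqref{eq-N},
\[
 F(x)\leq\big(1+\tfrac1N\big)T(y)+\kappa|x-y|^2+D_t\quad\text{for all } y.
\]
Thus $F\leq(1+\frac1N)T_\kappa+D_t$, and so $(1-\eps)F-D_t\leq T_\kappa\leq T$. Now apply Lemma~\ref{lem-linear}, and take for $\Lambda$ the closure of $\Lambda'$.
\end{proof}

Let $V(t)$ be the Lebesgue measure of $\{\xi:t\psi(\xi)<1\}$, the unit ball of $d_t$. The volume doubling condition of \cite{JKLS} is equivalent to $\sup_{t>0}V(t/2)/V(t)<\infty$. Under this condition, \cite[Theorem 4.1]{JKLS} states that $p_t(0)/V(t)$ lies between two positive constants.

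\begin{corollary}\label{cor-doubling}
Assume volume doubling, and let $\eps\in(0,1)$. There is a constant $C$ such that for every $t>0$, with a suitable linear map $J_t$ and closed subgroup $\Lambda_t$,
\[
 C^{-1}V(t)\,e^{-(1+\eps)\dist^2(J_tx,\Lambda_t)}\leq p_t(x)\leq C\,V(t)\,e^{-(1-\eps)\dist^2(J_tx,\Lambda_t)},\quad x\in\R^n .
\]
\end{corollary}

\begin{proof}
The convexity of $s\mapsto\ln p_s(0)$ gives
\begin{equation}\label{eq-Dbound}
 D_t\leq2\ln\big(p_{t/2}(0)/p_t(0)\big),
\end{equation}
which is bounded in $t$. Apply Theorem~\ref{thm-main} with $\eps/2$ in place of $\eps$.
\end{proof}

\section{The transition densities of Gaussian mixtures}\label{mix}

For processes of type G, the Gaussian variables can be integrated out. Only their covariance has to be steered, and this can be done monotonically and without loss.

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
We show that $\delta_t^2\prec\delta_t^2$. The continuity of $J$ then follows from that of $\delta_t$.

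By \eqref{eq-typeG}, $e^{-t\psi(\xi)}=\Ee\, e^{-\xi\cdot C\xi/2}$, where $C$ is $t\Sigma$ plus the sum of the points of a Poisson process with intensity $t\Pi$. Adding $\eta I$ to $C$ changes $p_t$ by a uniformly small amount as $\eta\to0$. For fixed $\eta>0$, the Gaussian density with covariance $C+\eta I$ at a given point is a bounded continuous function of $C$. We may approximate $\Pi$ by finitely supported measures, and Poisson variables by binomial ones. Since \eqref{eq-prec} passes to limits, it suffices to treat the mixture $p$ of centred Gaussian densities with covariance
\[
 C_\omega=C_0+\sum_{l=1}^L\omega_lA_l .
\]
Here $C_0$ is positive definite, the $A_l$ are positive semidefinite, and the $\omega_l\in\{0,1\}$ are independent and non-degenerate.

Let $\mu$ be the law of $\omega$ reweighted by $(\det C_\omega)^{-1/2}$ and normalized. With $F=\ln(p(0)/p)$ and $V_\omega(x)=\frac12\,x\cdot C_\omega^{-1}x$, we have
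\[
 e^{-F(x)}=\sum_\omega\mu(\omega)\,e^{-V_\omega(x)} .
\]
The increment $\ln\det(C+A)-\ln\det C=\int_0^1\tr\big((C+sA)^{-1}A\big)\,ds$ decreases when $C$ increases. Hence $\mu(\omega\vee\omega')\mu(\omega\wedge\omega')\geq\mu(\omega)\mu(\omega')$. For a strictly positive measure, this FKG lattice condition implies that
\[
 a_l(\omega):=\mu(\omega_l=1\mid\omega_1,\dots,\omega_{l-1})
\]
is non-decreasing in $\omega$, see \cite[Section 2.2]{Gr}.

Fix $x_1,\dots,x_k$. Let $\mu_i(\omega)=e^{F(x_i)-V_\omega(x_i)}\mu(\omega)$, a probability measure, and let $b^i_l(\omega)$ be its conditional probabilities, defined like $a_l$. Take independent uniform variables $U_1,\dots,U_L$, the same for all $i$, and define recursively
\[
 \omega^i_l=\one\{U_l\leq b^i_l(\omega^i)\}.
\]
Then $\omega^i$ has law $\mu_i$. Write $\kl(b|a)=b\ln\frac ba+(1-b)\ln\frac{1-b}{1-a}$. By the chain rule for relative entropy,
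\begin{equation}\label{eq-Hi}
 H_i:=\Ee\sum_l\kl\big(b_l^i(\omega^i)\,\big|\,a_l(\omega^i)\big)=F(x_i)-\Ee V_{\omega^i}(x_i).
\end{equation}
Put $z_i=C_{\omega^i}^{-1}x_i$ and
\[
 h_i=\big(C_0^{1/2}z_i,\ \omega^i_1A_1^{1/2}z_i,\ \dots,\ \omega^i_LA_L^{1/2}z_i\big),
\]
so that $\frac12|h_i|^2=V_{\omega^i}(x_i)$. By \eqref{eq-Hi}, the quadratic form
\[
 Q(m)=\sum_im_i^2H_i+\tfrac12\,\Ee\Big|\sum_im_ih_i\Big|^2
\]
satisfies $Q(e_i)=F(x_i)$. It remains to show that $F(m\cdot x)\leq Q(m)$ for $m\in\Z^k\setminus\{0\}$.

Let $S=\{i:m_i\neq0\}$, and define recursively
\[
 b_l^*=\max\Big(a_l(\omega^*),\ \max_{i\in S}b^i_l(\omega^i)\Big),\qquad\omega^*_l=\one\{U_l\leq b^*_l\}.
\]
For $i\in S$ we have $\omega^*\geq\omega^i$, and hence $a_l(\omega^*)\geq a_l(\omega^i)$. Either $b_l^*=a_l(\omega^*)$, or $b_l^*=b_l^i(\omega^i)>a_l(\omega^*)$ for some $i\in S$. As $\kl(b|a)$ decreases in $a$ for $a\leq b$, in both cases
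\[
 \kl\big(b^*_l\,\big|\,a_l(\omega^*)\big)\leq\sum_{i\in S}\kl\big(b^i_l(\omega^i)\,\big|\,a_l(\omega^i)\big).
\]
If we reweight $\Pp$ by
\[
 \mathcal L=\prod_l\Big(\frac{a_l(\omega^*)}{b_l^*}\Big)^{\omega^*_l}\Big(\frac{1-a_l(\omega^*)}{1-b_l^*}\Big)^{1-\omega_l^*},
\]
then $\omega^*$ has law $\mu$. Jensen's inequality gives
\[
 F(m\cdot x)=-\ln\Ee\big[\mathcal L\,e^{-V_{\omega^*}(m\cdot x)}\big]\leq\sum_{i\in S}H_i+\Ee V_{\omega^*}(m\cdot x).
\]
The block matrix $B=(C_0^{1/2},\omega^*_1A_1^{1/2},\dots,\omega^*_LA_L^{1/2})$ satisfies $BB^\top=C_{\omega^*}$ and $Bh_i=x_i$ for $i\in S$. Since $B^\top(BB^\top)^{-1}B$ is an orthogonal projection,
\[
 V_{\omega^*}(m\cdot x)\leq\tfrac12\Big|\sum_im_ih_i\Big|^2 .
\]
As $m_i^2\geq1$ on $S$, we conclude that $F(m\cdot x)\leq Q(m)$.
\end{proof}

\begin{example}
All the inequalities \eqref{eq-ineq} hold for $F=W=\delta_t^2$ if the process is of type G. For instance, \eqref{eq-sturm} with $k=3$ shows that every symmetric stable density $p$ on $\R^n$ satisfies
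\[
 p(x+y+z)\,p(x-y)\,p(y-z)\,p(z-x)\,p(0)^5\geq p(x)^3\,p(y)^3\,p(z)^3 .
\]
By contrast, $\delta_t$ is not isometric to a subset of a Hilbert space for the isotropic stable processes with $1<\alpha<2$, see \cite[Section 6]{JKLS}.
\end{example}

\section{Large deviations and the necessity of tori}\label{ldp}

We first extend the opening example of the introduction.

\begin{lemma}\label{lem-varadhan}
Let $\Lambda\subset\R^n$ be the group generated by $\lambda_1,\dots,\lambda_r$, and let
\[
 \psi(\xi)=\tfrac12|\xi|^2+\sum_{l=1}^r(1-\cos\lambda_l\cdot\xi).
\]
Then $D_t\leq n\ln2+2rt$, and $2t\,\delta_t^2(x)\to\dist^2(x,\Lambda)$ locally uniformly as $t\to0$.
\end{lemma}

\begin{proof}
Let $\pi_t$ be the law of the jump part. Then
\[
 (2\pi t)^{n/2}p_t(x)=\sum_{\lambda\in\Lambda}\pi_t(\lambda)\,e^{-|x-\lambda|^2/2t}.
\]
For $x=0$ this lies in $[e^{-rt},1]$, and \eqref{eq-Dbound} gives the bound on $D_t$. Moreover, for every $\lambda\in\Lambda$,
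\[
 \dist^2(x,\Lambda)-2rt^2\leq2t\,\delta_t^2(x)\leq|x-\lambda|^2-2t\ln\pi_t(\lambda).
\]
Each $\pi_t(\lambda)$ is bounded below by a multiple of a power of $t$ for $t\leq1$. On a compact set, finitely many $\lambda$ suffice to approximate $\dist^2(x,\Lambda)$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ldp}]
Suppose that $I$ is a limit as in the statement. Apply Theorem~\ref{thm-prec} to the $j$th process at the points $L_jx_i$, divide by $\beta_j$ and let $j\to\infty$. This gives $I\prec(1+\frac{19}N)I$ for every $N$. Hence $I\prec I$, and $I$ is of class $\Tt$ by Lemma~\ref{lem-T}.

Conversely, let $I$ be continuous and of class $\Tt$. As $\kappa\to\infty$, the functions $I_\kappa$ of Lemma~\ref{lem-linear} increase to $I$. Each $I_\kappa(x)=\dist^2(Lx,\Lambda')$ is the decreasing limit of functions $\dist^2(Lx,\Lambda'')$ with finitely generated $\Lambda''\subset\Lambda'$. By Dini's theorem, both limits are locally uniform. The sets $L\R^k$ and $\Lambda''$ lie in a finite-dimensional space. There Lemma~\ref{lem-varadhan} applies, with speed $\beta=1/2t$ and bounded $D_t$. A diagonal sequence has the required properties.
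\end{proof}

In particular, consider a single process with volume doubling. Suppose that
\[
 p_{t_j}(L_jx)=p_{t_j}(0)\,e^{-\beta_j(I(x)+o(1))}
\]
with $\beta_j\to\infty$ and finite $I$. The first half of the proof does not use continuity, so $I$ has the form \eqref{eq-T}. Thus every such rate function is a contraction of a Gaussian one, whether the times $t_j$ are small or large.

\begin{corollary}\label{cor-hilbert}
There is no constant $C$ such that, for every symmetric L\'evy process with bounded densities and every $t>0$, some real negative definite function $\phi_t$ with $\phi_t(0)=0$ satisfies
\[
 C^{-1}\delta_t^2-C(1+D_t)\leq\phi_t\leq C(\delta_t^2+1+D_t).
\]
\end{corollary}

\begin{proof}
Suppose that $C$ exists, and take the process of Lemma~\ref{lem-varadhan} for a lattice $\Lambda\subset\R^n$. A pointwise cluster point $\phi$ of $2t\phi_t$, $t\to0$, is negative definite, and
\[
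 C^{-1}\dist^2(\cdot,\Lambda)\leq\phi\leq C\dist^2(\cdot,\Lambda).
\]
By Schoenberg's theorem \cite{Sch}, the torus $\R^n/\Lambda$ then embeds into a Hilbert space with distortion at most $C$. But Khot and Naor \cite{KN} constructed lattices in arbitrarily high dimensions $n$ for which every such embedding has distortion at least a constant times $\sqrt n$.
\end{proof}

We close with the question which Theorems~\ref{thm-main} and \ref{thm-exact} leave open.

\begin{problem}
Is $\delta_t^2$ of class $\Tt$ for every symmetric L\'evy process with bounded densities?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BNPA} O.E.~Barndorff-Nielsen, V.~P\'erez-Abreu: Extensions of type G and marginal infinite divisibility. \emph{Theory Probab. Appl.} \textbf{47} (2003), 202--218.

\bibitem{BGR} K.~Bogdan, T.~Grzywny, M.~Ryznar: Density and tails of unimodal convolution semigroups. \emph{J. Funct. Anal.} \textbf{266} (2014), 3543--3571.

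\bibitem{BDM} A.~Budhiraja, P.~Dupuis, V.~Maroulas: Variational representations for continuous time processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{47} (2011), 725--747.

\bibitem{ENT} A.~Eskenazis, P.~Nayar, T.~Tkocz: Gaussian mixtures: entropy and geometric inequalities. \emph{Ann. Probab.} \textbf{46} (2018), 2908--2945.

\bibitem{Gi} J.~Ginibre: General formulation of Griffiths' inequalities. \emph{Comm. Math. Phys.} \textbf{16} (1970), 310--328.

\bibitem{Gr} G.~Grimmett: \emph{The Random-Cluster Model}. Springer, Berlin 2006.

\bibitem{GS} T.~Grzywny, K.~Szczypkowski: L\'evy processes: concentration function and heat kernel bounds. \emph{Bernoulli} \textbf{26} (2020), 3191--3223.

\bibitem{JKLS} N.~Jacob, V.~Knopova, S.~Landwehr, R.L.~Schilling: A geometric interpretation of the transition density of a symmetric L\'evy process. \emph{Sci. China Math.} \textbf{55} (2012), 1099--1126; arXiv:1105.5016.

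\bibitem{KN} S.~Khot, A.~Naor: Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.} \textbf{334} (2006), 821--852.

\bibitem{KS} V.~Knopova, R.L.~Schilling: Transition density estimates for a class of L\'evy and L\'evy-type processes. \emph{J. Theoret. Probab.} \textbf{25} (2012), 144--170.

\bibitem{LPZ} N.~Lebedeva, A.~Petrunin, V.~Zolotov: Bipolar comparison. \emph{Geom. Funct. Anal.} \textbf{29} (2019), 258--282.

\bibitem{P} T.~McMurray Price: An inequality for the heat kernel on an Abelian Cayley graph. arXiv:1612.07306.

\bibitem{RS} O.~Regev, N.~Stephens-Davidowitz: An inequality for Gaussians on lattices. \emph{SIAM J. Discrete Math.} \textbf{31} (2017), 749--757.

\bibitem{Sch} I.J.~Schoenberg: Metric spaces and positive definite functions. \emph{Trans. Amer. Math. Soc.} \textbf{44} (1938), 522--536.

\bibitem{St} K.-T.~Sturm: Metric spaces of lower bounded curvature. \emph{Exposition. Math.} \textbf{17} (1999), 35--47.

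\end{thebibliography}

\end{document}
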